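\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{construction}{Construction}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dist}{dist}

\title{Exact minimum degree conditions for long Berge cycles\\ in 2-connected hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka, Luo and McCourt showed that for $3\le d\le r+1$, a $2$-connected $r$-uniform hypergraph with $n$ vertices, $m$ edges and minimum degree at least $d$ has a Berge cycle of length at least $\min\{2d,n,m\}$. We find the best possible bound for all $3\le d<r$: the term $2d$ can be replaced by $2d+2$ if $d+2\le r\le 3d-4$, and by $2d+1$ otherwise. For $r\ge d+2$ we also describe all hypergraphs that miss the bound $2d+2$. This settles a question of those authors. For $3$-connected hypergraphs we obtain the bound $\min\{3d-15,d+r,n,m\}$, which answers another of their questions up to an additive constant.
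\end{abstract}

\section{Introduction and Results}
\subsection{Known results for graphs}

We write $\delta(G)$ for the minimum degree of a graph $G$. The starting point is the following theorem.

\begin{thm}[Dirac~\cite{D}]
A $2$-connected graph $G$ on $n$ vertices has a cycle of length at least $\min\{2\delta(G),n\}$.
\end{thm}

Voss~\cite{V} determined the exceptions that arise when $2\delta(G)$ is raised to $2\delta(G)+2$; see also~\cite{NY,Z}. Recent results for higher connectivity are in~\cite{MNZ}. In bipartite graphs the two parts may be given different degree bounds.

\begin{thm}[Jackson~\cite{J}]\label{jack}
Suppose a $2$-connected bipartite graph has parts $A$ and $B$ with $|A|\ge|B|$, all degrees in $A$ are at least $a$, and all degrees in $B$ are at least $b$. Then it has a cycle of length at least $2\min\{|B|,a+b-1,2a-2\}$.
\end{thm}

\subsection{Definitions and known results for uniform hypergraphs}

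Our hypergraphs have no repeated edges. An {\em $r$-graph} is a hypergraph whose edges all have size $r$. Throughout, $n$ and $m$ are the numbers of vertices and edges of a hypergraph $H$, and $\delta(H)$ is the least number of edges through a vertex.

\begin{definition}
A {\bf Berge cycle} of length $c$ consists of distinct vertices $v_1,\ldots,v_c$ and distinct edges $e_1,\ldots,e_c$ with $v_i,v_{i+1}\in e_i$ for all $i$ modulo $c$. The largest length of a Berge cycle in $H$ is denoted by $c(H)$.
\end{definition}

\begin{definition}
The {\bf incidence graph} $I_H$ has parts $V(H)$ and $E(H)$, and joins $v$ to $e$ when $v\in e$. We call $H$ {\bf $\kappa$-connected} if $I_H$ is.
\end{definition}

Berge cycles of length $c$ in $H$ correspond to cycles of length $2c$ in $I_H$. Kostochka, Luo and McCourt proved two analogs of Dirac's Theorem.

\begin{thm}[\cite{KLM1}]\label{klm1}
If $3\le r\le k-2\le n-2$ and $H$ is a $2$-connected $r$-graph with $\delta(H)>\binom{k-1}{r-1}$, then $c(H)\ge\min\{2k,n\}$.
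\end{thm}

\begin{thm}[\cite{KLM2}]\label{klm2}
If $3\le k\le r+1\le n$ and $H$ is a $2$-connected $r$-graph with $\delta(H)\ge k$, then $c(H)\ge\min\{2k,n,m\}$.
\end{thm}

For each $k\ge r+1$ they gave arbitrarily large $2$-connected $r$-graphs with minimum degree $\binom{k-1}{r-1}$ and $c(H)\le 2k-2$. So these theorems are exact when the minimum degree is at least $r$. For smaller degrees a gap remained.

Let $f_\kappa(k,r)$ be the least integer $f\ge\kappa$ such that every $\kappa$-connected $r$-graph with $\delta(H)\ge f$ has $c(H)\ge\min\{2k,n,m\}$. It is shown in~\cite{KLM2} that $f_2(k,r)\in\{k-1,k\}$ for $4\le k\le r$. That paper closes by asking which value is correct, what $f_3(k,r)$ is, and what happens if edges are only required to have size at least $r$. (Hamiltonian Berge cycles in $3$-connected hypergraphs were studied, under a different degree condition, in~\cite{KLLZ}.)

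\subsection{The main results and structure of the paper}

Call $H$ {\em $d$-exceptional} if it has a vertex $v$ and an edge $f$ such that $I_H-v-f$ has at least three components, and every component contains exactly $d$ edges of $H$. A cycle of $I_H$ meets at most two of these components, so in this case $c(H)\le 2d+1$.

\begin{thm}\label{main}
Let $3\le d<r$, and let $H$ be a $2$-connected $r$-graph with $\delta(H)\ge d$. Then
\[c(H)\ge\min\{2d+2,\ d+r,\ n,\ m\},\]
unless $r\ge 3d-3$, $H$ is $d$-exceptional and $c(H)=2d+1$.
\end{thm}

\begin{thm}\label{main3}
Let $3\le d<r$, and let $H$ be a $3$-connected $r$-graph with $\delta(H)\ge d$. Then
\[c(H)\ge\min\{3d-15,\ d+r,\ n,\ m\}.\]
\end{thm}

The next three constructions show that no part of Theorem~\ref{main} can be improved. Each has minimum degree at least $d$.

\begin{construction}\label{c1}\rm
Let $d\ge3$ and $r\ge 3d-3$. Take disjoint $r$-sets $A_1,A_2,A_3$, a further vertex $v$, and subsets $B_i\subset A_i$ of size $d-1$. Choose an $r$-set $f$ with $\bigcup B_i\subseteq f\subseteq\bigcup A_i$. The edges are $f$, the sets $A_i$, and the sets $A_i-b+v$ for $b\in B_i$. Each component of $I_H-v-f$ is $K_{r,d}$ minus a matching. It is $2$-connected and contains at least two neighbors of each of $v$ and $f$. Thus $H$ is $2$-connected and $d$-exceptional, with $n=3r+1$ and $m=3d+1$.
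\end{construction}

\begin{construction}\label{c2}\rm
Let $3\le d<r$. Take disjoint sets $S$ and $A$ of sizes $r+1$ and $r-1$. The edges are all $r$-subsets of $S$ and the sets $A+v$ for $d$ distinct vertices $v\in S$. The graph $I_H$ consists of two $3$-connected graphs joined by a matching of size $d$, so it is $3$-connected. A Berge cycle using all $r+1$ edges inside $S$ uses no other edge. Hence $c(H)\le d+r$, while $n=2r$ and $m=d+r+1$.
\end{construction}

\begin{construction}[from \cite{KLM2} when $\kappa=2$]\label{c3}\rm
Let $\kappa\in\{2,3\}$ and $\kappa\le d<r$. Take many $(r+1)$-sets, any two of which meet in the same $\kappa$-set $S$. In each of them choose $d+1$ subsets of size $r$ as edges. Then $H$ is $\kappa$-connected. A cycle of $I_H$ meets at most $\kappa$ components of $I_H-S$, so $c(H)\le\kappa(d+1)$.
\end{construction}

Comparing Theorems~\ref{klm2} and~\ref{main} with these constructions gives the following.

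\begin{cor}
For $3\le d<r$, the largest $L$ such that all $2$-connected $r$-graphs with $\delta(H)\ge d$ satisfy $c(H)\ge\min\{L,n,m\}$ is $2d+2$ if $d+2\le r\le 3d-4$, and $2d+1$ otherwise. In particular, for $4\le k\le r$,
\[f_2(k,r)=\begin{cases}k-1&\text{if } k+1\le r\le 3k-7,\\ k&\text{otherwise.}\end{cases}\]
\end{cor}

\begin{cor}\label{cor3}
For $3\le k\le r$,
\[\max\{\lceil 2k/3\rceil-1,\ 2k-r\}\le f_3(k,r)\le\max\{\lceil 2k/3\rceil+5,\ 2k-r\}.\]
In particular, $f_3(k,r)=2k-r$ whenever $(3r+15)/4\le k\le r$.
\end{cor}

In Corollary~\ref{cor3} the lower bound comes from Constructions~\ref{c2} and~\ref{c3}. The upper bound comes from Theorem~\ref{main3}, or from Theorem~\ref{klm2} if it is at least $r$.

The proofs of Theorems~\ref{main} and~\ref{main3} use none of the theorems above. We study the components left after a longest cycle is deleted from $I_H$. As in~\cite{D,KLM2}, a long path in such a component is handled with two disjoint paths back to the cycle, and a short one by spacing the neighbors of its ends around the cycle. We also use P\'osa's rotations~\cite{P}. To deal with the extremal cases, we exchange an arc of the cycle for a path of the same length. This exposes a second component, and the two together force an edge of $H$ to have more than $r$ vertices.

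Section~\ref{setup} states four lemmas and deduces both theorems from them. Section~\ref{simple} collects the tools, and the next four sections prove the lemmas.

\section{Notation and setup}\label{setup}

Let $3\le d<r$, and let $H$ be a $2$-connected $r$-graph with $\delta(H)\ge d$. From now on we work in the graph $G=I_H$, with parts $X=V(H)$ and $Y=E(H)$. The length of a path or cycle is its number of edges in $G$. Vertices of $X$ have degree at least $d$, vertices of $Y$ have degree exactly $r$, and
\begin{equation}\label{anti}
N(y)\not\subseteq N(y')\quad\text{for distinct } y,y'\in Y.
\end{equation}
Let $c=c(H)$, so a longest cycle of $G$ has length $2c$. For both theorems we may assume, and do assume through Section~\ref{s3}, that
\begin{equation}\label{small}
c<\min\{d+r,\ n,\ m\}.
\end{equation}

We identify subgraphs with their vertex sets when convenient. We write $N_C(v)$ for the set of neighbors of $v$ in a subgraph $C$, and $\deg_C(v)$ for its size. The subpath of $P$ from $a$ to $b$ is $P[a,b]$. A {\em path from $S$ to $T$} meets $S$ only in its first vertex and $T$ only in its last.

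A {\bf cycle-component pair}, or {\em cc-pair}, is a pair $(C,D)$ where $C$ is a longest cycle of $G$ and $D$ is a component of $G-V(C)$. We orient $C$, denote the successor and predecessor of $a\in C$ by $a^+$ and $a^-$, and write $\dist$ for distance along $C$. An {\em arc} is a subpath of $C$. A set $U$ of at least two vertices of $C$ cuts $C$ into $|U|$ arcs, the {\em $U$-arcs}. Let $\ell(D)$ be the largest number of $Y$-vertices on a path in $D$.

An {\em attachment} is a vertex of $C$ with a neighbor in $D$. An {\em ear} is a path whose ends are distinct vertices of $C$ and whose interior is nonempty and lies in $D$. Since $C$ is longest,
\begin{equation}\label{ear}
\text{\em if an ear of length $L$ has ends $a$ and $b$, then $L\le\dist(a,b)\le c$.}
\end{equation}
An arc is {\em tight} if some ear has the same ends and the same length. Replacing the arc with this ear gives a longest cycle $C'$, and the interior of the arc lies in a component $D'$ of $G-V(C')$. We say that $(C',D')$ is obtained by {\em switching} the arc.

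\begin{lemma}\label{L1}
Some cc-pair $(C,D)$ has $|D|\ge3$. Moreover, if some cc-pair has $|D|=2$, then there is a cc-pair $(C',D')$ with $|D'|\ge3$ and at least two attachments in $X$.
\end{lemma}

\begin{lemma}\label{L2}
Suppose $c\le 2d+1$ and a cc-pair $(C,D)$ has $\ell(D)\ge d$. Then $c=2d+1$ and there is an ear of length $c$. Its ends $v\in X$ and $f\in Y$ are the only attachments, and $G-v-f$ has at least three components.
\end{lemma}

\begin{lemma}\label{L3}
If $c\le 2d+1$, then every cc-pair $(C,D)$ with $|D|\ge3$ has $\ell(D)\ge d$.
\end{lemma}

\begin{lemma}\label{L4}
If $G$ is $3$-connected and $c\le 3d-16$, then no cc-pair $(C,D)$ has $|D|\ge3$.
\end{lemma}

Theorem~\ref{main3} follows at once from Lemmas~\ref{L1} and~\ref{L4}.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $c\le2d+1$. By Lemmas~\ref{L2} and~\ref{L3}, every cc-pair with $|D|\ge3$ has exactly one attachment in $X$. So by Lemma~\ref{L1} no cc-pair has $|D|=2$, and
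\begin{equation}\label{all}
\text{\em the conclusion of Lemma~\ref{L2} holds for every cc-pair with $|D|\ge2$.}
\end{equation}
By Lemma~\ref{L1} there is such a pair $(C,D)$; let $v$ and $f$ be its attachments. Then $c=2d+1$, and $r\ge d+2$ by~\eqref{small}.

Every component $K$ of $G-v-f$ contains the interior of a $v,f$-path of length $c$. This is clear if $K$ meets $C$. Otherwise $K$ is a component of $G-V(C)$, it has at least two vertices because $d\ge3$, and~\eqref{all} applies.

Fix $K$ and such a path $R$. Together with a $v,f$-path of length $c$ through another component, $R$ forms a longest cycle $C'$. Suppose a vertex $y\in K\cap Y$ is not on $R$, and let $D'$ be its component in $G-V(C')$. All attachments of $D'$ lie on $R$. As $R$ has only $d+1<r$ vertices in $X$, we have $|D'|\ge2$. By~\eqref{all}, $D'$ has just two attachments, at distance $c$ on $C'$, so they are $v$ and $f$. Then $D'$ is a component of $G-v-f$ properly contained in $K$, which is absurd. Hence $|K\cap Y|=d$, and $H$ is $d$-exceptional.

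It remains to bound $r$. Each $y\in K\cap Y$ has $N(y)\subseteq (K\cap X)+v$. By~\eqref{anti}, at most one such $y$ is adjacent to all of $K\cap X$, so at least $d-1$ of them have a nonneighbor in $K\cap X$. A vertex of $K\cap X$ has degree at least $d$, so it misses at most one vertex of $K\cap Y$, and if it misses one then it is adjacent to $f$. Thus $f$ has at least $d-1$ neighbors in every component, and $r\ge3(d-1)$.
\end{proof}

\section{Simple properties of cycle-component pairs}\label{simple}

In this section $(C,D)$ is any cc-pair.

\begin{claim}\label{basic}
(a) No inner vertex of a tight arc is an attachment. Hence, if switching it gives $(C',D')$, then $D'\cap D=\emptyset$.

(b) If an ear with ends $a,b$ has length $c$, then its interior and the interiors of the two $a,b$-arcs lie in three different components of $G-a-b$.

(c) If $a$ and $b$ are distinct attachments, then neither $a^+b^+$ nor $a^-b^-$ is an edge.
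\end{claim}

\begin{proof}
(a) Let the arc and the ear have ends $a,b$ and length $L$. A path through $D$ from an inner vertex $v$ of the arc to the interior of the ear gives an $a,v$-ear and a $v,b$-ear of total length at least $L+2$. This contradicts~\eqref{ear}. So all attachments of $D$ lie on $C'$, and $D'$ avoids $D$.

(b) The three $a,b$-paths all have length $c$. Suppose a path $R$ in $G-a-b$ joins two of them and is otherwise disjoint from all three. Their union has two cycles containing both $R$ and the third path, and the lengths of these cycles sum to more than $4c$. This is impossible.

(c) If $a^+b^+$ is an edge, follow an ear from $a$ to $b$, go backward along $C$ to $a^+$, then to $b^+$, and forward to $a$. This cycle is longer than $C$. The other case is symmetric.
\end{proof}

A {\em packing} is a family of at least two disjoint nonempty sets $U_i\subseteq V(C)$, each inside $X$ or inside $Y$, with positive integer {\em radii} $\rho_i$, such that $\dist(u,v)\ge\rho_i+\rho_j$ whenever $u\in U_i$, $v\in U_j$ and $i\ne j$. The {\em weight} of $U_i$ is $|U_i|+\rho_i-1$. The distance condition will always come from~\eqref{ear}. The next claim is a form of the spacing arguments in~\cite{F,KLM2}.

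\begin{claim}\label{pack}
(a) The total weight of a packing is at most $c$.

(b) Let $\rho\ge2$ and $s\ge1$. Suppose $A,B\subseteq V(C)$ lie in the same part, $|A|,|B|\ge s$, $|A\cup B|>s$, and $\dist(a,b)\ge2\rho$ for all distinct $a\in A$ and $b\in B$. Then $A\cup B$ can be partitioned into a packing with all radii $\rho$ and total weight at least $2(s+\rho-1)$.
\end{claim}

\begin{proof}
(a) Let $U=\bigcup U_i$. Every $U$-arc has length at least $2$, and one that joins $U_i$ to $U_j$ with $i\ne j$ has length at least $2+(\rho_i-1)+(\rho_j-1)$. Each $U_i$ is joined to other sets by at least two $U$-arcs. Now sum the lengths.

(b) Use the singletons of $A\cap B$ and the nonempty sets among $A\setminus B$ and $B\setminus A$. If both differences are nonempty, the weight is at least $|A|+|B|+2(\rho-1)$. Otherwise there are at least $s+1$ sets, and the weight is at least $(s+1)\rho\ge2(s+\rho-1)$.
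\end{proof}

\begin{claim}\label{YY}
Let $Q=y_1x_1y_2\ldots x_{\ell-1}y_\ell$ be a path in $D$ with ends in $Y$, where $2\le\ell\le r$. Then $y_1$ or $y_\ell$ has a neighbor outside $C\cup Q$.
\end{claim}

\begin{proof}
Otherwise $N_C(y_1)$ and $N_C(y_\ell)$ have size at least $r-\ell+1$, and by~\eqref{anti} their union has size at least $r-\ell+2$. Claim~\ref{pack} with $\rho=\ell$ gives $c\ge2r$, contrary to~\eqref{small}.
\end{proof}

\begin{claim}\label{K2}
Suppose $D=\{x,y\}$ with $x\in X$. Then $c=d+r-1$, and we can write $C=v_1e_1v_2\ldots v_ce_cv_1$ so that
\[N_C(x)=\{e_1,\ldots,e_{d-1}\}\quad\text{and}\quad N_C(y)=\{v_{d+1},\ldots,v_c\}.\]
In particular, $N_C(x)$ is the set of $Y$-vertices $e$ of $C$ with $e^-,e^+\notin N(y)$.
\end{claim}

\begin{proof}
The attachments cut $C$ into at least $d+r-2$ arcs of length at least $2$. At least two of these join $N(x)$ to $N(y)$ and have length at least $3$. Since $2c\le2(d+r-2)+2$, all these estimates are exact.
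\end{proof}

Call $D$ a {\em big star} if $|D|\ge3$ and $\ell(D)=1$. It then consists of a center $y\in Y$ and a set $W\subseteq X$ of at least two leaves. Put $F=N_C(y)$, so that $|W|+|F|=r$. Let $J$ be the set of attachments with at least two neighbors in $W$, and for $x\in W$ let $p_x=|N_C(x)\setminus J|$. Any two vertices of $J$ are joined by an ear of length $4$.

\begin{claim}\label{star}
If $D$ is a big star, then $|J|\ge d-1$ and $c\ge2|J|+|F|+\sum_{x:\,p_x>0}(p_x+1)$.
\end{claim}

\begin{proof}
Give radius $2$ to the singletons of $J$ and to the nonempty sets $N_C(x)\setminus J$. Give radius $1$ to $F$ if it is nonempty. These sets form a packing, which proves the bound on $c$. If $|J|\le d-2$, then $p_x\ge d-1-|J|>0$ for all $x\in W$. Thus
$c\ge2|J|+2(d-1-|J|)+|W|+|F|\ge d+r$,
a contradiction.
\end{proof}

The last tool is a standard one that goes back to Dirac~\cite{D}.

\begin{claim}\label{lolli}
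Let $\Gamma$ be a $2$-connected graph and $T\subseteq V(\Gamma)$ with $|T|\ge2$. Let $P$ be a path from $T$ to a vertex $z\notin T$, and let $q$ be the first neighbor of $z$ on $P$. Then there are disjoint paths $R_1,R_2$ from $T$ to $P[q,z]$ such that $R_1$ ends at $q$.

Let $R_2$ end at $u$, and let $p$ be the last neighbor of $z$ that precedes $u$ on $P$. Then $R_1$, $P[q,p]$, $pz$, $P[z,u]$ and $R_2$ form a path that contains $N_P(z)$ and meets $T$ exactly in its two ends.
\end{claim}

\begin{proof}
If $q\in T$, take $R_1=q$ and find $R_2$ in $\Gamma-q$. Otherwise Menger's Theorem gives two disjoint paths from $T$ to $P[q,z]$. If neither ends at $q$, walk back from $q$ along $P$ until one of them or $T$ is reached, and reroute one path along this walk. The second statement follows from the choice of $p$.
\end{proof}

\section{Proof of Lemma~\ref{L1}: components with one or two vertices}

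Suppose first that every cc-pair has $|D|=1$. Take a longest cycle $C$. By~\eqref{small} there are $x\in X$ and $y\in Y$ outside $C$, and all their neighbors lie on $C$. Let $A=N(x)$. If distinct $a,b\in A$ had $a^+,b^+\in N(y)$, then replacing the edges $aa^+$ and $bb^+$ with the paths $axb$ and $a^+yb^+$ would give a longer cycle. So $y$ has at most one neighbor in $A^+$, and likewise at most one in $A^-$. Hence $A\ne V(C)\cap Y$, and
\[|A^+\cup A^-|\le c-r+2\le d+1.\]
It follows that $A$ consists of exactly $d$ consecutive $Y$-vertices of $C$, and that equality holds throughout. Write $C=v_1e_1\ldots v_ce_cv_1$ with $A=\{e_1,\ldots,e_d\}$. Equality forces $N(y)=\{v_{d+1},\ldots,v_c,v_1\}$.

Replace $e_c$ on $C$ with $y$. The same argument for the new cycle and the vertices $x,e_c$ gives $N(e_c)=N(y)$, contradicting~\eqref{anti}. So some cc-pair has $|D|\ge2$, and it suffices to prove the second part of the lemma.

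Let $D=\{x,y\}$, and label $C$ as in Claim~\ref{K2}. For each of the $r-2$ indices $j$ with $d+1\le j\le c-1$, the arc $v_je_jv_{j+1}$ is tight. Switching it gives a cc-pair $(C_j,D_j)$ with $e_j\in D_j$ and with attachments $v_j,v_{j+1}\in X$. Suppose $|D_j|\le2$ for all these $j$.

Since $e_j=v_j^+=v_{j+1}^-$, Claim~\ref{basic}(c) shows that $e_j$ is adjacent to none of $v_1,\ldots,v_d$. As $c-d=r-1$, we get $D_j=\{x_j,e_j\}$ for some $x_j\notin C$, and $N(e_j)=\{x_j,v_{d+1},\ldots,v_c\}$. By~\eqref{anti}, the vertices $x_j$ differ from each other and from $x$. Claim~\ref{K2} for $(C_j,D_j)$ shows that $x_j$ is adjacent to $e_1$. So $e_1$ is adjacent to $v_1,v_2,x$ and to $r-2$ further vertices, contradicting $\deg(e_1)=r$. \qed

\section{Proof of Lemma~\ref{L2}: long paths give long ears}

By~\eqref{ear} and Claim~\ref{basic}(b), it is enough to find an ear of length at least $2d+1$. Suppose that all ears have length at most $2d$.

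A {\em tail} is a path that starts on $C$ and has all its other vertices in $D$. Some tail has length at least $2d$. Indeed, take a maximal path $Q$ in $D$ with at least $d$ vertices in $Y$. By Claim~\ref{YY}, $Q$ has at least $2d$ vertices. If an end of $Q$ has a neighbor on $C$, we have the desired tail. Otherwise that end has at least $d$ neighbors on $Q$, so $D$ contains a cycle of length at least $2d$, and we can run a tail into this cycle and around it.

Consequently the last vertex of a longest tail has all its neighbors on that tail: any other neighbor would give a longer tail or an ear of length at least $2d+1$. Choose a longest tail $P$, from $w\in C$ to $z$, so that the first neighbor $q$ of $z$ on $P$ is as close to $w$ along $P$ as possible. Let $Z$ be the cycle formed by $P[q,z]$ and $zq$, and put $\Lambda=V(Z)\cap Y$.

An ear has at least one end outside $Z$, and deleting that end leaves at most $2d$ vertices. Therefore
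\begin{equation}\label{dY}
\text{\em every ear contains at most $d$ vertices of $Z$ from each of $X$ and $Y$.}
\end{equation}
Take $R_1,R_2,u,p$ from Claim~\ref{lolli} with $T=V(C)$. The ear given by that claim contains $N(z)$. Since $r>d$, we conclude that $z\in X$ and $q\in Y$.

Call a vertex {\em terminal} if it is the last vertex of a longest tail that begins with $P[w,q]$ and has the same $Y$-vertices as $P$. By the choice of $P$,
\begin{equation}\label{term}
\text{\em every terminal vertex has all its neighbors in $\Lambda$.}
\end{equation}

\medskip
{\bf Case 1:} $|\Lambda|>d$. Let $Z_1=P[q,u]$, let $Z_2$ be the other $q,u$-path in $Z$, and let $z_i$ be the second vertex of $Z_i$. Then $z_2=z$, and both $z_1$ and $z_2$ are terminal. Every $q,u$-path in $G[V(Z)]$ extends by $R_1$ and $R_2$ to an ear, so it has at most $d$ vertices in $\Lambda$. In particular $u\notin\{z_1,z_2\}$.

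The path $Z_1[q,p]\,Z_2[z_2,u]$ contains $N(z_2)$, so its $Y$-vertices are exactly the neighbors of $z_2$. Symmetrically, $z_1$ is adjacent to all $Y$-vertices of $Z_1$. Suppose $p\ne q$. Then the vertex $y_1$ following $z_1$ on $Z_1$ is adjacent to $z_2$, and $y_1\ne u$. If $y^*$ is the last $Y$-vertex of $Z_1-u$, then the $q,u$-path
\[q\,z_1\,Z_1[y^*,y_1]\,Z_2[z_2,u]\]
contains all of $\Lambda$, a contradiction. So $p=q$, and by symmetry
\[N(z_i)=V(Z_i)\cap Y\quad\text{and}\quad |N(z_i)|=d\qquad(i=1,2).\]

Let $y$ follow $z$ on $Z_2$, and let $y'$ be the last $Y$-vertex of $Z_2$. As $d\ge3$, the vertices $q,y,y'$ are distinct, and $y\ne u$. By~\eqref{anti} there is $v\in N(y)\setminus N(y')$. Note that $v\notin\{z_1,z_2,u\}$. In each of the following subcases we find an ear that violates~\eqref{dY}.

{\bf Case 1.1:} $v\in Z_1$. The $q,u$-path $Z_1[q,v]\,Z_2[y,u]$ has at least $d+1$ vertices in $\Lambda$.

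{\bf Case 1.2:} $v\in Z_2$ or $v\notin P\cup C$. Let $Z'$ be the path $Z_2[y,u]$, with $v$ replaced by $z$ if $v$ occurs on it. Following $P[w,u]$, then $Z'$ from $u$ to $y$, and then $yv$, we see that $v$ is terminal. Since $v$ is not adjacent to $y'$ and has degree at least $d$, \eqref{term} gives it a neighbor $y''$ in the interior of $Z_1$. The $q,u$-path $Z_1[q,y'']\,v\,Z'$ has at least $d+1$ vertices in $\Lambda$. It extends by $R_1$ and $R_2$ to an ear, because $v\notin C$ and, by~\eqref{term}, $v$ is not an inner vertex of $R_1$ or $R_2$.

{\bf Case 1.3:} $v\in(P\cup C)\setminus Z$. Go from $y$ to $v$ and then back along $P$, stopping at the first vertex of $C\cup R_1\cup R_2$. This vertex is not on $Z$. If it lies on $R_1$, then $q\notin C$, and we get a path from $C$ to $Z$ that ends at $y$ and avoids $R_2$. Join it to $R_2$ by the path $y\,z\,Z_1$, which has $d+1$ vertices in $\Lambda$. Otherwise we get a path from $C$ to $Z$ that ends at $y$ and avoids $R_1$. Join it to $R_1$ by the path $Z-z$, which contains $\Lambda$.

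\medskip
{\bf Case 2:} $|\Lambda|=d$. As $P$ has length at least $2d$, we have $q\ne w$, so $Z\subseteq D$. Since $N(z)=\Lambda$, every $x\in V(Z)\cap X$ is terminal: follow $P$ to the predecessor of $x$, go to $z$, and return along $P$ to $x$. By~\eqref{term}, $Z$ induces $K_{d,d}$.

Let $X^*=\{x\in D:N(x)=\Lambda\}$ and $K=\Lambda\cup X^*$. Every $y\in\Lambda-q$ can be made the second last vertex of a tail that has vertex set $V(P)$ and begins with $P[w,q]$. So each neighbor of $y$ outside $P\cup C$ is terminal and lies in $X^*$. Hence all neighbors of $K-q$ outside $K$ lie in the connected subgraph $C\cup(P[w,q]-q)$ of $G-K$. Since $q$ is not a cut vertex, $G-K$ is connected. Thus every edge leaving $K$ starts a path from $K$ to $C$.

Every path from $K$ to $C$ starts in $\Lambda$, and any two vertices of $\Lambda$ are joined in $K$ by a path of length $2d-2$. Since ears have length at most $2d$, two disjoint paths from $K$ to $C$ must both be single edges. By Menger's Theorem there are two such edges, $y_1v_1$ and $y_2v_2$ with $y_1,y_2\in\Lambda$.

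Any path from $K$ to $C$ of length at least $2$ meets both of these edges. Suppose there is one, say $S$ from $y_1$ to $v_2$. Pick $y_3\in\Lambda\setminus\{y_1,y_2\}$ and $v\in N(y_3)\setminus N(y_2)$. Then $v\notin X^*$, so $y_3v$ starts a path from $K$ to $C$. That path cannot meet both edges, so it is the single edge $y_3v$. But this edge is disjoint from $S$, a contradiction.

Therefore the sets $N(y)\setminus X^*$, $y\in\Lambda$, lie on $C$. They are distinct and have equal size, so by Hall's Theorem any three of them have distinct representatives. These three vertices are pairwise joined by ears of length $2d$. Hence $c\ge3d>2d+1$, a contradiction. \qed

\section{Proof of Lemma~\ref{L3}: components without long paths}

Suppose the lemma fails. Let $\ell$ be the largest number below $d$ that equals $\ell(D)$ for some cc-pair with $|D|\ge3$. Call a cc-pair {\em critical} if $|D|\ge3$ and $\ell(D)=\ell$. By Lemma~\ref{L2},
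\begin{equation}\label{crit}
\parbox{0.85\textwidth}{\em a cc-pair with $|D|\ge3$ and $\ell(D)\ge\ell$ is critical if it has two attachments whose distance is not $2d+1$.}
\end{equation}
Put $s=d-\ell$. Since $s,\ell\ge1$,
\begin{equation}\label{sl}
(s+1)(\ell+1)\ge2d\ge c-1.
\end{equation}
A {\bf frame} of a critical pair is a set $A\subseteq Y$ of $s+1$ attachments such that
\begin{enumerate}
\item[(F1)] any two vertices of $A$ are joined by an ear of length $2\ell+2$;
\item[(F2)] every vertex of $A$ has at least two neighbors in $D$;
\item[(F3)] any two vertices of $A$ together send at least $r$ edges to $D$.
\end{enumerate}

\begin{claim}\label{noframe}
Some critical pair has no frame.
\end{claim}

\begin{proof}
Suppose all critical pairs have frames. By (F1) and~\eqref{sl}, for any frame $A$, all $A$-arcs have length $2\ell+2$, except for at most one of length $2\ell+4$. So a critical pair $(C,D)$ with frame $A$ has a tight $A$-arc of length $2\ell+2$, say with ends $a$ and $b$. Switch it with an ear $R$ to get $(C',D')$. By~\eqref{crit} this pair is critical; let $A'$ be a frame of it.

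Now $R$ is a tight arc of $(C',D')$. By Claim~\ref{basic}(a) it lies within one $A'$-arc. If $a\notin A'$, then $a$ is at distance $2$ on $C'$ from some $a'\in A'$. But $a$ is an attachment of $D'$, so (F2) gives an $a,a'$-ear of length at least $3$, contrary to~\eqref{ear}. Thus $a\in A'$, and likewise $b\in A'$.

By (F3), $a$ and $b$ send at least $2r$ edges to the disjoint sets $D$ and $D'$. They also have neighbors on the arc common to $C$ and $C'$. This contradicts $\deg(a)+\deg(b)=2r$.
\end{proof}

We finish the proof by finding a frame for an arbitrary critical pair $(C,D)$.

\subsection{Frames when $\ell\ge2$}

A {\em spine} is a path $Q=y_1x_1y_2\ldots x_{\ell-1}y_\ell$ in $D$ with ends in $Y$. A {\em tip} of $Q$ is a neighbor of $y_1$ or $y_\ell$ in $D-Q$. A vertex of $D\cap X$ is {\em full} (for $Q$) if it is adjacent to all of $y_1,\ldots,y_\ell$. Since $\ell(D)=\ell$, a tip $x$ has all its neighbors in $C\cup Q$. Hence $\deg_C(x)\ge s$, and $\deg_C(x)\ge s+1$ if $x$ is not full.

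\begin{claim}\label{tips}
Some spine has distinct tips $x\in N(y_1)$ and $x'\in N(y_\ell)$, neither of which is full.
\end{claim}

\begin{proof}
Choose a spine $Q$ with as many full vertices among $x_1,\ldots,x_{\ell-1}$ as possible.

{\bf Case 1:} No tip of $Q$ is full. By Claim~\ref{YY} there is a tip $x$, say $x\in N(y_1)$. We are done if $y_\ell$ is adjacent to another tip. Otherwise $\deg_C(y_\ell)\ge r-\ell$. Then $N_C(x)$ with radius $\ell+1$ and $N_C(y_\ell)$ with radius $\ell$ form a packing of weight at least $(d+1)+(r-1)$, contrary to~\eqref{small}.

In the remaining cases $Q$ has a full tip $x_0$. It can replace any $x_i$ on $Q$, so $x_0,\ldots,x_{\ell-1}$ are all full. Thus $y_1,\ldots,y_\ell$ lie on a cycle of $D$. As $D$ is connected and $\ell(D)=\ell$, they are the only $Y$-vertices of $D$. So every vertex of $D\cap X$ has at least $s$ neighbors on $C$. We may also permute $y_1,\ldots,y_\ell$ freely on $Q$.

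{\bf Case 2:} Some $x\in D\cap X$ is not full. We may assume $x\in N(y_1)\setminus N(y_\ell)$. Because of the path $xQx_0$, Claim~\ref{pack}(b) turns $N_C(x)\cup N_C(x_0)$ into a packing with radii $\ell+1$ and weight at least $2d$. Both $x$ and $x_0$ are adjacent to $y_1$, so a neighbor of $y_\ell$ on $C$ could be added to this packing as a singleton of radius $\ell$. That would give $c\ge2d+2$. Hence $N(y_\ell)\subseteq D$, and any $x'\in N(y_\ell)\setminus N(y_1)$ is as required.

{\bf Case 3:} All vertices of $D\cap X$ are full. We show that this is impossible. The sets $N_C(y_1)$ and $N_C(y_\ell)$ are distinct and have the same size $\phi=r-|D\cap X|\ge1$. Claim~\ref{pack}(b) turns their union into a packing $\mathcal P$ with radii $\ell$ and weight at least $2(\phi+\ell-1)$. Every attachment in $Y$ is joined to every vertex of this union by an ear of length $2\ell+1$.

If $|D\cap X|=\ell$, add $N_C(x_0)$ to $\mathcal P$ with radius $\ell+1$. This gives $c\ge2r-2+d$, contrary to~\eqref{small}. So $|D\cap X|>\ell$, and any two vertices of $D\cap X$ are joined in $D$ by a path of length $2\ell$.

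If there are more than $s$ attachments in $Y$, then some two vertices of $D\cap X$ together have more than $s$ neighbors on $C$. By Claim~\ref{pack}(b) we can add to $\mathcal P$ sets of radius $\ell+1$ and total weight at least $2d$, so $c\ge2d+2\ell$. Otherwise there are exactly $s$ attachments in $Y$, each adjacent to all of $D\cap X$. Each also has two neighbors on $C$, so $\phi\ge2$. Adding them to $\mathcal P$ as singletons of radius $\ell+1$ gives $c\ge(s+2)(\ell+1)\ge2d+3$. Both bounds contradict $c\le2d+1$.
\end{proof}

Take $Q,x,x'$ from Claim~\ref{tips}. Each of $x,x'$ has at least $s+1$ neighbors on $C$. If together they had more than $s+1$, then Claim~\ref{pack} with $\rho=\ell+1$ would give $c\ge2d+2$. So $N_C(x)=N_C(x')=A$ for a set $A$ of size $s+1$, and $A$ satisfies (F1) and (F2).

The singletons of $A$, with radius $\ell+1$, form a packing. By~\eqref{sl}, no singleton of radius at least $2$ can be added to it. A neighbor of $y_1$ on $C$ could be added with radius $\ell$, using the path $Qx'$. Hence $N(y_1)\subseteq D$.

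Let $v\in N(y_1)\setminus\{x,x'\}$. If $v\notin Q$, put $Q_v=Q$. If $v=x_i$ and $x$ is adjacent to $y_i$ and $y_{i+1}$, let $Q_v$ be $Q$ with $x$ in place of $x_i$. Since $x$ has at least $d-(s+1)=\ell-1$ neighbors on $Q$, the spine $Q_v$ is defined for all but at most two choices of $v$, and so for at least $r-4$ choices.

Each such $v$ is a tip of $Q_v$, so $\deg_C(v)\ge s$. Because of the path $vQ_vx'$, a neighbor of $v$ in $C-A$ could be added to the packing with radius $\ell+1$. So $N_C(v)\subseteq A$, and $v$ misses at most one vertex of $A$. Thus any two vertices of $A$ send at least $r-4$ edges to these vertices $v$ and four edges to $\{x,x'\}$. This proves (F3).

\subsection{Frames when $\ell=1$}

Now the critical pairs are those in which $D$ is a big star. We use the notation $W,F,J,p_x$ of Claim~\ref{star}. Recall that a $Y$-vertex of $C$ has at most $r-2$ neighbors outside $C$.

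\begin{claim}\label{J}
In every critical pair, all attachments in $Y$ belong to $J$. In particular, they are pairwise at distance at least $4$.
\end{claim}

\begin{proof}
Suppose $p_x>0$ for some leaf $x$. Claim~\ref{star} and $c\le2d+1$ show that $|J|=d-1$, that $p_x+|F|\le2$, and that $p_{x'}=0$ for all other leaves $x'$. So these $r-|F|-1$ other leaves are adjacent to all of $J$. Hence $|F|=1$, $p_x=1$, and $x$ has no neighbor in $J$. Then $\deg(x)=2<d$, a contradiction.
\end{proof}

By Claim~\ref{star}, $|J|$ is $d$ or $d-1$.

\medskip
{\bf Case 1:} $|J|=d$. Then $|F|\le1$, so $|W|\ge r-1$. Every leaf misses at most one vertex of $J$. Given distinct $a,b\in J$, pick a third vertex of $J$. It misses some leaf, and that leaf is adjacent to both $a$ and $b$. So $a$ and $b$ send at least $|W|+1\ge r$ edges to $D$, and $J$ is a frame.

\medskip
{\bf Case 2:} $|J|=d-1$. We show that this case cannot occur. Every leaf is adjacent to all of $J$, so $|F|\ge2$. The ends of a $(J\cup F)$-arc with $j$ ends in $J$ are joined by an ear of length $2+j$. These lengths sum to $4d-4+2|F|$, while $2c\le4d+2$. By parity, either $|F|=3$ and all these arcs are tight, or $|F|=2$ and at most one is not tight.

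Fix $a\in J$, and orient $C$ so that the arc leaving $a$ in the forward direction is tight. Switch it to get $(C',D')$, where $a^+,a^{++}\in D'$. Successors and predecessors will still refer to $C$.

Suppose $|D'|=2$. Then the arc has length $3$, and $a^{++}=v^-$ for some $v\in F$. Let $b\in J-a$. By Claim~\ref{basic}(c), $a^{++}$ is not adjacent to $b^-$. Nor is it adjacent to $b^+$. Otherwise we could follow an ear of length $4$ from $a$ to $b$, go backward along $C$ to $a^{++}$, then to $b^+$, and forward to $a$, obtaining a longer cycle. Claim~\ref{K2} for $(C',D')$ now shows that $J\subseteq N_{C'}(a^+)$, and that the latter set consists of $d-1\ge2$ consecutive $Y$-vertices of $C'$. So two vertices of $J$ are at distance $2$ on $C'$, and hence on $C$. This contradicts Claim~\ref{J}.

Thus $|D'|\ge3$, and by~\eqref{crit} $D'$ is a big star with center $a^{++}$. By Claim~\ref{J} for $(C',D')$, at least two leaves of $D'$ are adjacent to $a$, and no leaf of $D'$ is adjacent to $a^{--}$. Counting these two leaves, $W$ and $a^-$, we get $r=\deg(a)\ge|W|+3$. So $|F|=3$, and the arc leaving $a$ in the backward direction is also tight. By symmetry, $a$ has two neighbors outside $W$ that are adjacent to $a^{--}$. They are not leaves of $D'$, so $r\ge|W|+4$. This contradicts $|F|=3$.

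\medskip
Every critical pair therefore has a frame, contrary to Claim~\ref{noframe}. \qed

\section{Proof of Lemma~\ref{L4}: 3-connected hypergraphs}\label{s3}

Let $G$ be $3$-connected with $c\le3d-16$, and suppose $(C,D)$ is a cc-pair with $|D|\ge3$. Given distinct $z_1,z_2,z_3\in D$, let $\mu(a)$ be the number of them adjacent to $a\in C$, and let $U=\{a\in C:\mu(a)>0\}$.

\begin{claim}\label{three}
Suppose that $z_1,z_2,z_3$ do not all lie in one part, or that two of them are joined in $D$ by a path of length at least $4$. Then $\dist(a,b)\ge\mu(a)+\mu(b)$ for all distinct $a,b\in U$. Hence $c\ge\sum_i\deg_C(z_i)$ if $|U|\ge2$.
\end{claim}

\begin{proof}
If $a$ and $b$ lie in different parts, then $\mu(a)+\mu(b)\le3$, and an $a,b$-ear has length at least $3$. Let them lie in the same part. The case $\mu(a)+\mu(b)=2$ is clear. If $\mu(a)+\mu(b)\ge3$, then $a$ and $b$ have distinct neighbors in $D$, which gives an ear of length at least $4$. If $\mu(a)+\mu(b)\ge5$, then all $z_i$ lie in one part, and the assumed path extends to an $a,b$-ear of length at least $6$. The last statement follows by summing over the $U$-arcs.
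\end{proof}

\begin{claim}\label{block}
If a $2$-connected block $B$ of $D$ contains at most two cut vertices of $D$, then it has at most two other vertices.
\end{claim}

\begin{proof}
Suppose it has at least three others. Let $\lambda$ be the largest integer such that any two vertices of $B$ are joined in $B$ by a path of length at least $2\lambda-2$. There are three disjoint paths from $B$ to $C$, and their ends on $C$ are pairwise at distance at least $2\lambda$. So $3\lambda\le c$, which gives $\lambda\le d-6$.

We first show that for every $S\subsetneq V(B)$, some vertex of $B-S$ has at most $\lambda$ neighbors in $B-S$. By the choice of $\lambda$, there is a set $T$ of two vertices of $B$ such that every path in $B$ between them has at most $\lambda$ vertices in each part. We may assume $V(B)\not\subseteq S\cup T$. Take a longest path $P$ in $B$ from $T$ to a vertex $z\notin S\cup T$, over all such $z$. Every neighbor of $z$ in $B-S$ lies in $P\cup T$. By Claim~\ref{lolli}, all these neighbors lie on one path between the two vertices of $T$. So there are at most $\lambda$ of them.

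Start with $S$ equal to the set of cut vertices of $D$ in $B$. Apply this fact three times, each time adding the new vertex to $S$. We obtain $z_1,z_2,z_3$ with
\[\deg_C(z_i)\ge d-\lambda-2-\varepsilon_i,\]
where $\varepsilon_i$ is the number of $j<i$ with $z_j$ adjacent to $z_i$. Note that $\varepsilon=\sum_i\varepsilon_i\le2$. Since $B$ has a $z_1,z_2$-path through $z_3$, Claim~\ref{three} applies.

As $\deg_C(z_i)\ge5-i$, the sets $N_C(z_i)$ have distinct representatives. Between each two consecutive representatives there is a $U$-arc whose ends have distinct neighbors among the $z_i$. These three arcs have length at least $2\lambda$. For their ends $a,b$ we have $\mu(a)+\mu(b)\le6$, and $\mu(a)+\mu(b)\le4$ if $\varepsilon>0$. Summing over all $U$-arcs, we obtain
\[c\ge\sum_i\deg_C(z_i)+3(\lambda-3)+\varepsilon\ge3d-15,\]
a contradiction.
\end{proof}

\begin{claim}\label{isstar}
$D$ is a big star.
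\end{claim}

\begin{proof}
By Claim~\ref{block}, $D$ is not $2$-connected and all its end blocks are edges. Suppose $D$ is not a star. Let $z_1$ be a leaf of $D$ and $p$ its neighbor. Some component of $D-p$ has at least two vertices. It contains a leaf $z_2$ of $D$, which is not adjacent to $p$. So $z_1$ and $z_2$ are at distance at least $3$ in $D$.

There is a third vertex $z_3$ with $\deg_D(z_3)\le2$. This is clear if $D$ has three leaves. Otherwise the blocks of $D$ form a chain, and by Claim~\ref{block} each is an edge or a $4$-cycle, so $D$ has a vertex of degree $2$. Claim~\ref{three} now gives $c\ge3d-4$, a contradiction. Hence $D$ is a star, and its center is in $Y$ by Claim~\ref{YY}.
\end{proof}

Let $y$ be the center of $D$, and use the notation of Claim~\ref{star}. That claim and~\eqref{small} give
\[2|F|\le2c-4(d-1)\le(3d-16)+(d+r-1)-4(d-1)<r.\]
So in every cc-pair with at least three vertices in its component, the component is a big star with more than $r/2$ leaves.

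All $J$-arcs have even length at least $4$, so at least $3|J|-c\ge13$ of them have length exactly $4$. These arcs are tight. Let $a_1,\ldots,a_{13}$ be the first vertices of thirteen of them. Switching the $i$th arc gives $(C_i,D_i)$, where $D_i$ is a big star with center $a_i^{++}$. By Claim~\ref{basic}(a), no leaf of $D_i$ is adjacent to $y$. So all neighbors of these leaves lie in $V(C)\cap Y$.

Suppose $x$ is a leaf of both $D_i$ and $D_j$, where $i\ne j$. Then $x$ lies outside $C_i\cup C_j\cup D$, and hence outside $C$. Follow an ear of length $4$ from $a_i$ to $a_j$, go backward along $C$ to $a_i^{++}$, then through $x$ to $a_j^{++}$, and forward to $a_i$. This cycle omits two vertices of $C$ and gains four, which is impossible.

Thus the thirteen sets of leaves are disjoint. Counting the edges at $V(C)\cap Y$ gives $rc\ge13\cdot(r/2)\cdot d$. So $c>6d$, a contradiction. \qed

\section{Concluding remarks}

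1. Theorem~\ref{klm2} fails if edges are only required to have size at least $r$. Let $3\le k\le r-1$. Let $V$ be the disjoint union of an $(r+1)$-set $A_0$ and $r$-sets $A_1,\ldots,A_{2k}$, and pick distinct $u,u',v_1,\ldots,v_{k-1}\in A_0$. Take as edges $A_1,\ldots,A_{2k}$, $A_0-u$, $A_0-u'$, and $V-v_i$ for $1\le i\le k-1$. This hypergraph is $2$-connected and has minimum degree $k$.

Deleting the $k-1$ edges $V-v_i$ from its incidence graph leaves one component with two edges of $H$, and one edge of $H$ in each of the other components. Hence $c(H)\le2k-1<\min\{2k,n,m\}$. On the other hand, Theorem~\ref{jack} shows that minimum degree $k+1$ forces $c(H)\ge\min\{2k,n,m\}$. So for $3\le k\le r-1$, the threshold in the third question of~\cite{KLM2} is exactly $k+1$.

2. We have not determined $f_3(k,r)$ for all $k<(3r+15)/4$; there the bounds in Corollary~\ref{cor3} can differ by up to $6$. By Construction~\ref{c3}, the term $3d-15$ in Theorem~\ref{main3} cannot be raised above $3d+3$. Its optimal value remains open.

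\end{document}
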